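\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\vx}{{\boldsymbol{x}}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

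\title{\Large\bf Coherent states, solitons, and\\
elliptic Calogero--Sutherland models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berntson, Langmann, and Lenells showed that one operator on a boson Fock
space both quantizes the non-chiral intermediate long-wave (ncILW) equation
and second quantizes an elliptic Calogero--Sutherland (eCS) model with four
kinds of particles. We give a short, self-contained proof of both results,
including the exact corrections at finite regularization. Since anyons
translate coherent states, the many-body problem reduces to a difference of
two scalar cubes. This yields a Schr\"odinger equation for a single anyon
whose potential is an annihilation operator, and the eCS interaction is an
eigenvalue of that operator. The accompanying identity for vacuum expectation
values follows because the Hamiltonian annihilates the vacuum.
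\end{abstract}

\section{Introduction}
The subject of this paper is a correspondence between conformal field theory
(CFT), solitons, and quantum many-body systems found by Berntson, Langmann,
and Lenells \cite{BLL}. Its trigonometric version relates a chiral boson to
the Benjamin--Ono equation and the Calogero--Sutherland model
\cite{AW,AMOS,CL}, and also to the deformed model with two kinds of particles
\cite{AL}. Langmann \cite{L04} second quantized the elliptic model using
anyons at finite temperature. In \cite{BLL}, his operator is completed to a
non-chiral operator $\cH_{3,\nu}$, about which two theorems are
proved:\footnote{Numbered references to \cite{BLL} are to its first arXiv
version. For a survey, see \cite{L25}.} it defines a quantum ncILW equation
\cite[Theorem~5.6]{BLL}, and it second quantizes a generalized eCS model
\cite[Theorem~6.2]{BLL}. We give a simpler proof of these theorems. No result
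from the papers just cited is used in it.

We fix $\delta>0$ and a real number $\nu\neq0$, and we write
\begin{equation}\label{constants}
g\coloneqq\nu^2,\quad q\coloneqq\ee^{-\delta},\quad
c_n\coloneqq(1-q^{2|n|})^{-1/2},\quad s_n\coloneqq q^{|n|}c_n\quad(n\neq0),
\end{equation}
so that $c_n^2-s_n^2=1$. Space is a circle of length $2\pi$. This is only a
choice of units: for length $2\ell$, multiply $x$, $\eps$, $\delta$ and the
fields $\rho_r$ below by $\pi/\ell$, and multiply $\cH_{3,\nu}$,
$\wp_{r,r'}$, $\gamma_\eps$, $\cR_{r,\lambda}$ by $(\pi/\ell)^2$.

The ncILW equation \cite{BLL20} is the system
\begin{equation}\label{ncILW}
u_t+2uu_x+\tfrac g2(Tu_{xx}+\tilde Tv_{xx})=0,\qquad
v_t-2vv_x-\tfrac g2(Tv_{xx}+\tilde Tu_{xx})=0,
\end{equation}
where
\begin{equation}\label{TT}
(Tf)(x)\coloneqq\frac1\pi\,{\rm p.v.}\!\int_{-\pi}^{\pi}\!\zeta_1(y)f(x+y)\,\dd y,
\qquad
(\tilde Tf)(x)\coloneqq\frac1\pi\int_{-\pi}^{\pi}\!\zeta_1(y+\ii\delta)f(x+y)\,\dd y,
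\end{equation}
and $\zeta_1(z)\coloneqq\lim_{M\to\infty}\sum_{|k|\leq M}
\frac12\cot\frac12(z-2\ii k\delta)$. In the generalized eCS model, particle
$j$ has a chirality $r_j=\pm$ and a mass $m_j\in\{1,-1/g\}$. The regularized
Hamiltonian is
\begin{equation}\label{eCS}
H_N(\vx;\eps)\coloneqq-\sum_{j=1}^N\frac1{2m_j}\partial_{x_j}^2
+g(g-1)\sum_{1\leq j<k\leq N}m_jm_k\,\wp_{r_j,r_k}(x_j-x_k;2\eps),
\end{equation}
with the potentials defined in \eqref{wpdef}. As $\eps\to0^+$, these tend to
$\wp_1(x)\coloneqq-\zeta_1'(x)$ for equal chiralities and to
$\wp_1(x+\ii\delta)$ for opposite chiralities.

The proof in \cite{BLL}, which follows \cite{CL,L04}, contains three long
computations. The first commutes the cubic part of $\cH_{3,\nu}$ with an
anyon, using identities and integrals for squares and cubes of $q$-dependent
contraction functions \cite[Appendix~C.2]{BLL}. The second normal orders a
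product of $N$ anyons, applies an anticommutator formula for the quadratic
part, and undoes the normal ordering
\cite[Proposition~4.2 and Appendix~C.3]{BLL}. The third evaluates two vacuum
expectation values mode by mode \cite[Appendix~C.4]{BLL}. Here the first is
reduced to squaring a geometric series, and the other two are not needed.

Our tool is the classical calculus of Wick symbols \cite{Be}; coherent states
were applied to the quantum Benjamin--Ono equation in \cite{Mo}. Further
precursors of the individual steps are named in Remarks~\ref{rem:anyon}
and~\ref{rem:vacuum}.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:results} outlines the results and the argument.
Section~\ref{sec:pre} sets up the Fock space and the symbols.
Section~\ref{sec:anyons} derives the equation of motion of one anyon. The two
theorems are stated and proved in Sections~\ref{sec:ncILW}
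and~\ref{sec:eCS}, and Section~\ref{sec:concl} contains final comments.
Appendix~\ref{app} records the Fourier series we need.

\medskip
\noindent{\bf Notation.}
Inner products are linear in the second argument, and $\dag$ is the adjoint.
The regularization parameter is $\eps>0$, and $\tau\coloneqq\ee^{-\eps}$. The
constant term of a Laurent series is denoted by $\CT$.

\section{Summary of results}\label{sec:results}
\subsection{Equation of motion of one anyon}
Between two coherent states, a normal ordered operator becomes a polynomial in
commuting numbers. An anyon $\phi$ translates coherent states. Hence
$[\cH_{3,\nu},\phi]$ is given by the difference of the values of one cubic
polynomial at two points. The displacement between these points, in the
variables that enter the cubic term, does not depend on $q$. For the anyons
with parameter $\lambda=m\nu$, $m\in\{1,-1/g\}$, we obtain
\begin{equation}\label{summary}
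[\cH_{3,\nu},\phi]=-\frac1{2m}\partial_x^2\phi+(g-1)\lambda\,\phi V
+\text{const}\cdot\phi+\text{correction},
\end{equation}
where $V$ is linear in the \emph{annihilation} operators
(Proposition~\ref{prop:one}).

\subsection{Quantum ncILW equation}
Theorem~\ref{thm:ncILW} identifies $\cH_{3,\nu}$ with a normal ordered ncILW
Hamiltonian and gives its Heisenberg equations. The proof is by Parseval's
formula, as in \cite{BLL}, and one commutator of Fourier modes.

\subsection{Second quantization of the generalized eCS model}
Apply \eqref{summary} to each factor of $\phi_1\cdots\phi_N\Omega$, where
$\Omega$ is the vacuum. The operator $V$ belonging to $\phi_j$ acts on the
coherent state $\phi_{j+1}\cdots\phi_N\Omega$, and its eigenvalue is the
interaction of particle $j$ with the particles $k>j$. This proves the main
identity of Theorem~\ref{thm:eCS}. The vanishing of vacuum expectation values
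of commutators, which is part (b) of \cite[Theorem~6.2]{BLL}, follows from
$\cH_{3,\nu}\Omega=0$. We also prove, in a precise sense, that the corrections
are $O(\eps)$.

\section{Prerequisites}\label{sec:pre}
\subsection{Fock space and Hamiltonian}
The objects in this subsection are those of \cite{BLL}. The Hilbert space
$\cF$ carries operators $a_{r,n}=a_{r,-n}^\dag$ ($r=\pm$, $n\in\Z$) and
unitary Klein factors $R_\pm$ with
\[
[a_{r,n},a_{r',l}]=n\delta_{r,r'}\delta_{n,-l},\qquad
[a_{r,n},R_{r'}]=\delta_{r,r'}\delta_{n,0}R_r,\qquad R_+R_-=-R_-R_+.
\]
The vacuum $\Omega$ is a unit vector with $a_{r,n}\Omega=0$ for $n\geq0$.
Polynomials in the creation operators $a_{r,-n}$ ($n>0$), applied to the
vectors $R_+^{\mu_+}R_-^{\mu_-}\Omega$ ($\mu\in\Z^2$), span a dense subspace
$\cD$. We fix $\nu_0>0$ and set $Q_r\coloneqq\nu_0a_{r,0}$. Normal ordering
puts creation operators to the left and annihilation operators to the right,
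and it treats the charges by the rule
$\no{Q_rX}=\frac12(Q_r\,\no X+\no X\,Q_r)$.

Let $b_{r,n}\coloneqq c_na_{r,n}-s_na_{-r,-n}$ for $n\neq0$, and
let\footnote{Our $b_{r,0}$ is called $\tilde b_{r,0}$ in
\cite[Appendix~C.2]{BLL}. The constant $\gamma_\eps$ in \eqref{gamma} is called
$c_\eps$ there.} $b_{r,0}\coloneqq Q_r$. Then
$[b_{r,n},b_{r',l}]=n\delta_{r,r'}\delta_{n,-l}$. The chiral bosons are
\begin{equation}\label{rho}
\rho_r(x;\eps)\coloneqq\sum_{n\in\Z}\ee^{\ii rnx}\tau^{|n|}b_{r,n}.
\end{equation}

\begin{definition}
The CFT Hamiltonian is
$\cH_{3,\nu}\coloneqq\frac\nu2(W_++W_-)+\frac{1-g}2\,\cC$, where
\[
W_r\coloneqq\frac13\sum_{k+l+n=0}\no{b_{r,k}b_{r,l}b_{r,n}},\qquad
\cC\coloneqq\sum_{r=\pm}\sum_{n\geq1}n\,a_{r,-n}a_{r,n}.
\]
\end{definition}

\subsection{Coherent states and symbols}
For exponentially decaying complex sequences $w=(w_{r,n})_{r=\pm,\,n\geq1}$
and $w'$, put
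\[
(w,w')_k\coloneqq\sum_{r,n}n^k\,\overline{w_{r,n}}\,w'_{r,n},\qquad
a^\dag(w)\coloneqq\sum_{r,n}\frac{w_{r,n}}n\,a_{r,-n},\qquad
a(w)\coloneqq a^\dag(w)^\dag.
\]
A \emph{coherent state} is a non-zero multiple of a vector
$E_{\mu,w}\coloneqq\ee^{a^\dag(w)}R_+^{\mu_+}R_-^{\mu_-}\Omega$. We have
\[
a_{r,n}E_{\mu,w}=w_{r,n}E_{\mu,w}\ \ (n\geq1),\quad
Q_rE_{\mu,w}=\nu_0\mu_rE_{\mu,w},\quad
\langle E_{\mu,w},E_{\mu',w'}\rangle=\delta_{\mu,\mu'}\,\ee^{(w,w')_{-1}}.
\]
Let $\cE$ be the span of the coherent states. The Taylor coefficients of
$E_{\mu,w}$ in finitely many variables $w_{r,n}$ span $\cD$, so $\cE$ is
dense.

For $E\propto E_{\mu,w}$, $E'\propto E_{\mu',w'}$, and a polynomial $P$ in the
$a_{r,n}$, the \emph{symbol} $P[E,E']$ is the number obtained by substituting
\[
a_{r,-n}\to\overline{w_{r,n}},\qquad a_{r,n}\to w'_{r,n}\qquad(n\geq1),\qquad
Q_r\to\tfrac12\nu_0(\mu_r+\mu_r').
\]
If $X$ is the identity or an anyon (see below), the definition of normal
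ordering says that
\begin{equation}\label{symbol}
\langle E,\no{PX}\,E'\rangle=P[E,E']\,\langle E,XE'\rangle.
\end{equation}

All infinite sums $P$ used below converge in norm on $\cD+\cE$. Indeed, when a
normal ordered monomial acts on such a vector, a factor $a_{r,n}$ with $n>0$
contributes an exponentially small number, and a factor $a_{r,-n}$ contributes
$O(\sqrt n)$ to the norm. As $s_n=O(q^n)$, each $b_{r,n}$ with $n>0$ thus
contributes an exponentially small factor. In each of our sums, the negative
indices are controlled either by the positive ones or by a power of $\tau$.
The same estimate applies to $\no{PX}$ on $\cE$. In particular, $\cH_{3,\nu}$
is a symmetric operator on $\cD+\cE$.

\section{Anyons and their equation of motion}\label{sec:anyons}
\subsection{Anyons}
\begin{definition}
For $r=\pm$, $x\in\R$, and non-zero $\lambda\in\nu_0\Z$, the anyon is
\begin{equation}\label{anyon}
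\phi=\phi_{r,\lambda}(x;\eps)\coloneqq
\no{R_r^{\lambda/\nu_0}\exp\Big(-\ii r\lambda xQ_r
-\lambda\sum_{n\neq0}\frac1n\,\ee^{\ii rnx}\tau^{|n|}b_{r,n}\Big)}.
\end{equation}
\end{definition}

Put $z\coloneqq\ee^{\ii rx}$, and define the sequence $f=f(r,x)$ by
\begin{equation}\label{f}
f_{r,n}\coloneqq c_n\tau^nz^{-n},\qquad f_{-r,n}\coloneqq s_n\tau^nz^n
\qquad(n\geq1).
\end{equation}
Written out, \eqref{anyon} reads
\[
\phi=\ee^{-\ii r\lambda xQ_r/2}R_r^{\lambda/\nu_0}\ee^{-\ii r\lambda xQ_r/2}\,
\ee^{\lambda a^\dag(f)}\ee^{-\lambda a(f)}.
\]
The last two factors form a multiple of a unitary Weyl operator. So $\phi$ is
bounded, $\phi_{r,\lambda}^\dag=\phi_{r,-\lambda}$, and
\begin{equation}\label{translate}
\phi\,E_{\mu,w}=\pm\,\ee^{-\ii r\lambda x(\nu_0\mu_r+\lambda/2)}\,
\ee^{-\lambda(f,w)_{-1}}\,E_{\tilde\mu,\,w+\lambda f},
\end{equation}
where $\tilde\mu$ is $\mu$ with $\mu_r$ increased by $\lambda/\nu_0$, and the
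sign comes from the Klein factors.

To each anyon we attach the annihilation operator
\begin{equation}\label{V}
V=V_r(x;\eps)\coloneqq-\sum_{r'=\pm}\sum_{n\geq1}n\,\overline{f_{r',n}}\,a_{r',n},
\qquad VE_{\mu,w}=-(f,w)_1\,E_{\mu,w}.
\end{equation}
Differentiating \eqref{rho} once and \eqref{anyon} twice gives, with
$\rho=\rho_r(x;\eps)$,
\begin{equation}\label{derivatives}
\ii r\rho_x=-\sum_{n\in\Z}n\tau^{|n|}z^nb_{r,n}=V-V^\dag,\qquad
\partial_x^2\phi=-\no{(\lambda^2\rho^2+\ii r\lambda\rho_x)\phi}.
\end{equation}

\subsection{The equation of motion}
The corrections at finite $\eps$ are expressed through
\[
\beta_n\coloneqq z^nb_{r,n},\qquad
\sigma_n\coloneqq\sgn(n)\,s_n^2\tau^{|n|}\quad(\sigma_0\coloneqq0),\qquad
d_{nl}\coloneqq\tau^{|n-l|}-\tau^{n+l}.
\]
As in \cite{BLL}, we set
\begin{align}
\cR=\cR_{r,\lambda}(x;\eps)&\coloneqq\sum_{n,l\geq1}d_{nl}
\big(\no{\beta_{-n}\beta_l}-\lambda\sigma_n(\beta_l-\beta_{-l})\big),\label{R}\\
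\gamma_\eps&\coloneqq\frac1{12}-2\sum_{n\geq1}n\tau^n\sigma_n
-2\sum_{n,l\geq1}d_{nl}\,\sigma_n\sigma_l.\label{gamma}
\end{align}
By dominated convergence,
$\gamma_\eps\to\frac1{12}-2\sum_{n\geq1}ns_n^2$ as $\eps\to0^+$.

\begin{proposition}\label{prop:one}
The following holds on $\cE$:
\begin{multline}\label{one}
[\cH_{3,\nu},\phi]=-\frac\nu{2\lambda}\,\partial_x^2\phi+(g-1)\lambda\,\phi V
+\frac12\nu\lambda^3\gamma_\eps\,\phi+\nu\lambda\,\no{\cR\phi}\\
+\frac12(\lambda-\nu)(\nu\lambda+1)\,\no{(V-V^\dag)\phi}.
\end{multline}
The last term is absent for $\lambda=\nu$ and for $\lambda=-1/\nu$.
\end{proposition}

\begin{proof}
Fix coherent states $E\propto E_{\mu,w}$ and $E'\propto E_{\mu',w'}$. In this
proof, $\beta_n$, $\rho$, $\cR$, $V$, and $V^\dag$ stand for their symbols at
$[E,E']$. Since $\phi E'$ and $\phi^\dag E$ are coherent, \eqref{symbol} gives,
for normal ordered $P$,
\[
\langle E,[P,\phi]E'\rangle=\Delta P\cdot\langle E,\phi E'\rangle,\qquad
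\Delta P\coloneqq P[E,\phi E']-P[\phi^\dag E,E'].
\]
By \eqref{translate}, the first symbol in $\Delta P$ arises from $P[E,E']$ by
the shift $w'\to w'+\lambda f$, $Q_r\to Q_r+\lambda/2$. The second arises by
the shift $w\to w-\lambda f$, $Q_r\to Q_r-\lambda/2$.

The symbol of $\cC$ is $(w,w')_1$. Hence
\begin{equation}\label{DC}
\Delta\cC=\lambda(w,f)_1+\lambda(f,w')_1=-\lambda(V+V^\dag).
\end{equation}

By \eqref{f}, the two shifts change the modes with $n\geq1$ by $\lambda\tau^n$
times the following numbers:
\[
\begin{array}{l|cccc}
&\beta_n&\beta_{-n}&z^{-n}b_{-r,n}&z^nb_{-r,-n}\\\hline
\text{first shift}&c_n^2&-s_n^2&c_ns_n&-c_ns_n\\
\text{second shift}&s_n^2&-c_n^2&c_ns_n&-c_ns_n
\end{array}
\]
The last two columns show that $\Delta W_{-r}=0$. In the first two columns we
use $c_n^2=1+s_n^2$ and absorb the part common to both shifts by setting
$y_n\coloneqq\beta_n+\lambda\sigma_n$. For $|\xi|=1$, let
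\[
y\coloneqq\sum_{n\in\Z}y_n\xi^n,\qquad p\coloneqq\frac12+\sum_{n\geq1}\tau^n\xi^n.
\]
The two shifts turn $\sum_n\beta_n\xi^n$ into $y+\lambda p$ and
$y-\lambda\bar p$, respectively. Moreover,
\[
p+\bar p=\sum_{n\in\Z}\tau^{|n|}\xi^n,\qquad
p^2-\bar p^2=\sum_{n\in\Z}n\tau^{|n|}\xi^n,\qquad
\CT p^3=\CT\bar p^3=\frac18.
\]
Since the symbol of $W_r$ is $\frac13\CT(\sum_n\beta_n\xi^n)^3$, we find
\begin{equation}\label{cubes}
\Delta W_r=\frac13\CT\big[(y+\lambda p)^3-(y-\lambda\bar p)^3\big]
=\lambda\sum_{n,l\in\Z}\tau^{|n+l|}y_ny_l
-\lambda^2\sum_{n\in\Z}n\tau^{|n|}y_n+\frac{\lambda^3}{12}.
\end{equation}
The sequence $\sigma$ is odd, so $\sum_n\tau^{|n|}y_n=\rho$. Also,
$\tau^{|n+l|}=\tau^{|n|}\tau^{|l|}$ unless $n$ and $l$ have opposite signs.
Using $d_{nl}=d_{ln}$, we therefore get
\begin{gather*}
\sum_{n,l\in\Z}\tau^{|n+l|}y_ny_l=\rho^2+2\sum_{n,l\geq1}d_{nl}\,y_{-n}y_l
=\rho^2+2\cR-2\lambda^2\sum_{n,l\geq1}d_{nl}\,\sigma_n\sigma_l,\\
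-\sum_{n\in\Z}n\tau^{|n|}y_n=\ii r\rho_x-2\lambda\sum_{n\geq1}n\tau^n\sigma_n.
\end{gather*}
With \eqref{gamma} and \eqref{derivatives}, this turns \eqref{cubes} into
\begin{equation}\label{DW}
\Delta W_r=(\lambda\rho^2+\ii r\rho_x)+(\lambda^2-1)(V-V^\dag)
+2\lambda\cR+\lambda^3\gamma_\eps,
\end{equation}
and the first bracket is the symbol that produces
$-\lambda^{-1}\partial_x^2\phi$. Now form
$\frac\nu2\Delta W_r+\frac{1-g}2\Delta\cC$ and use
\[
\nu(\lambda^2-1)(V-V^\dag)+(g-1)\lambda(V+V^\dag)
=2(g-1)\lambda V+(\lambda-\nu)(\nu\lambda+1)(V-V^\dag).
\]
By \eqref{symbol} and $\no{V\phi}=\phi V$, both sides of \eqref{one} have the
same matrix element between $E$ and $E'$. Since $\cE$ is dense, the claim
follows.
\end{proof}

\begin{remark}\label{rem:anyon}
Formula \eqref{DW} is the symbol form of the cubic commutator in
\cite[Lemma~6.4]{BLL}, which goes back to \cite{CL,L04}. It is again an
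instance of Wick's theorem. The saving comes from absorbing the $q$-dependence
into $y$ before cubing. In the trigonometric case, one-anyon relations for the
cubic and quadratic parts appear in \cite{CL}; see also
\cite[Section~3.3]{AL}. Schr\"odinger-type equations for vertex operators
of free fermions are discussed in \cite{BAW}.
\end{remark}

\section{The quantum ncILW equation}\label{sec:ncILW}
Let $\hat u\coloneqq\frac\nu2\rho_+(x;\eps)$,
$\hat v\coloneqq\frac\nu2\rho_-(x;\eps)$, and
$\delta_\eps(x)\coloneqq\frac1{2\pi}\sum_{n\in\Z}\tau^{|n|}\ee^{\ii nx}$. The
regularized product $\circ$ of \cite{BLL} is formed by multiplying the two
fields at $\eps=0$ and then convolving with $\delta_\eps$. For example,
\[
\no{\rho_r\circ\rho_r}=\sum_{n\in\Z}\ee^{\ii rnx}\tau^{|n|}
\sum_{l\in\Z}\no{b_{r,l}b_{r,n-l}},\qquad
\partial_x\,\no{\rho_r\circ\rho_r}=2\,\no{\rho_r\circ\rho_{r,x}}.
\]

\begin{theorem}\label{thm:ncILW}
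The following hold as identities of sesquilinear forms on $\cD$.

$(a)$ The Hamiltonian is
\[
\cH_{3,\nu}=\lim_{\eps\to0^+}\frac2{\pi g}\int_{-\pi}^{\pi}
\no{\frac{\hat u^3+\hat v^3}3+\frac{g-1}4\big(\hat uT\hat u_x+\hat vT\hat v_x
+\hat u\tilde T\hat v_x+\hat v\tilde T\hat u_x\big)}\,\dd x.
\]
The fields $\hat u$ and $\hat v$ commute with each other, and
\[
[\hat u(x;\eps),\hat u(x';\eps')]=-[\hat v(x;\eps),\hat v(x';\eps')]
=-\frac{\ii\pi g}2\,\delta'_{\eps+\eps'}(x-x').
\]

$(b)$ The Heisenberg equations are
\begin{align*}
\partial_t\hat u\coloneqq\ii[\cH_{3,\nu},\hat u]
&=-2\,\no{\hat u\circ\hat u_x}-\tfrac12(g-1)(T\hat u_{xx}+\tilde T\hat v_{xx}),\\
\partial_t\hat v\coloneqq\ii[\cH_{3,\nu},\hat v]
&=+2\,\no{\hat v\circ\hat v_x}+\tfrac12(g-1)(T\hat v_{xx}+\tilde T\hat u_{xx}).
\end{align*}
\end{theorem}

\begin{proof}
For $n\neq0$, put $\check b_{r,n}\coloneqq c_na_{r,n}+s_na_{-r,-n}
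=(c_n^2+s_n^2)b_{r,n}+2c_ns_nb_{-r,-n}$. By \eqref{multipliers},
\begin{equation}\label{S}
S_r\coloneqq T\rho_{r,x}+\tilde T\rho_{-r,x}
=-\sum_{n\neq0}|n|\,\ee^{\ii rnx}\tau^{|n|}\check b_{r,n}.
\end{equation}

$(a)$ Expanding in the $a_{r,n}$, we find
$\sum_r\sum_{n\neq0}|n|\,\no{b_{r,-n}\check b_{r,n}}=2\cC$: the terms with
coefficient $c_ns_n$ cancel under $n\to-n$, and the others combine by
$c_n^2-s_n^2=1$. Only finitely many normal ordered monomials contribute to a
matrix element between vectors in $\cD$. We may therefore integrate and let
$\eps\to0^+$ termwise, which gives
\[
\int_{-\pi}^\pi\no{\rho_r^3}\,\dd x\to6\pi W_r,\qquad
\sum_{r=\pm}\int_{-\pi}^\pi\no{\rho_rS_r}\,\dd x\to-4\pi\,\cC.
\]
Substituting $\rho_+=2\hat u/\nu$ and $\rho_-=2\hat v/\nu$ yields the formula
for $\cH_{3,\nu}$. The commutators follow from
\[
[\rho_r(x;\eps),\rho_{r'}(x';\eps')]
=\delta_{r,r'}\sum_{n\in\Z}n\,\ee^{\ii rn(x-x')-|n|(\eps+\eps')}
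=-2\pi\ii r\,\delta_{r,r'}\,\delta'_{\eps+\eps'}(x-x').
\]

$(b)$ The commutator with a linear field acts on a normal ordered product
factor by factor. Hence
$[W_{r'},b_{r,n}]=-n\delta_{r,r'}\sum_l\no{b_{r,l}b_{r,n-l}}$. Next,
$[\cC,a_{r,n}]=-n|n|a_{r,n}$ gives $[\cC,b_{r,n}]=-n|n|\check b_{r,n}$.
Multiplying by $\ii\,\ee^{\ii rnx}\tau^{|n|}$ and summing over $n$, we obtain
\[
\ii[\cH_{3,\nu},\rho_r]=-\frac r2\,\partial_x
\big(\nu\,\no{\rho_r\circ\rho_r}+(g-1)S_r\big).
\]
Multiplication by $\nu/2$ gives the two equations.
\end{proof}

\section{Second quantization of the generalized eCS model}\label{sec:eCS}
Let $N\geq1$, $r_j=\pm$, and $m_j\in\{1,-1/g\}$, and assume that
$\lambda_j\coloneqq m_j\nu\in\nu_0\Z$ for $j=1,\dots,N$. In the setting of
\cite[Theorem~6.2]{BLL}, where $g=r_0/s_0$ with integers $r_0,s_0$ and
$\nu_0=1/\sqrt{r_0s_0}$, this holds for every choice of masses. If all masses
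are equal, $g$ may be irrational. We write
$\phi_j\coloneqq\phi_{r_j,\lambda_j}(x_j;\eps)$, denote the associated objects
of Section~\ref{sec:anyons} by $z_j$, $f_j$, $V_j$, $\cR_j$, and set
\[
\Phi\coloneqq\phi_1\cdots\phi_N,\qquad
\Psi\coloneqq g\sum_{j=1}^Nm_j\,\phi_1\cdots\phi_{j-1}\,\no{\cR_j\phi_j}\,
\phi_{j+1}\cdots\phi_N.
\]

\begin{theorem}\label{thm:eCS}
$(a)$ For all $\vx\in\R^N$ and $\eps>0$, the following holds in $\cF$:
\begin{equation}\label{main}
[\cH_{3,\nu},\Phi]\Omega=\Big(H_N(\vx;\eps)
+\frac\nu2\sum_{j=1}^N(m_j\nu)^3\gamma_\eps\Big)\Phi\Omega+\Psi\Omega.
\end{equation}

$(b)$ We have $\cH_{3,\nu}\Omega=0$. Consequently,
\begin{equation}\label{vev}
\langle\Omega,[\cH_{3,\nu},\Phi^\dag R_+^{\mu_+}R_-^{\mu_-}\Phi']\Omega\rangle=0
\end{equation}
for all $\mu_\pm\in\Z$ and any two products $\Phi,\Phi'$ of anyons, of
arbitrary lengths $\geq0$.

$(c)$ For $\eta\in\cD+\cE$, we have $\langle\eta,\Psi\Omega\rangle=O(\eps)$ as
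$\eps\to0^+$. This holds in the sense of distributions in $\vx$, and also
locally uniformly on the set where particles of equal chirality have distinct
positions modulo $2\pi$.
\end{theorem}

\begin{proof}[Proof of $(a)$]
Anyons preserve $\cE$, so
\[
[\cH_{3,\nu},\Phi]\Omega=\sum_{j=1}^N\phi_1\cdots\phi_{j-1}\,
[\cH_{3,\nu},\phi_j]\,\phi_{j+1}\cdots\phi_N\Omega.
\]
Insert \eqref{one}, whose last term is absent. The first, third, and fourth
terms give the kinetic energy, the constant, and $\Psi\Omega$. In the second
term, $V_j$ acts on $\phi_{j+1}\cdots\phi_N\Omega$. By \eqref{translate}, this
is a coherent state with $w=\sum_{k>j}\lambda_kf_k$. By \eqref{V} and
\eqref{wpf}, the eigenvalue of $V_j$ on it is
\[
-\sum_{k>j}\lambda_k(f_j,f_k)_1=\sum_{k>j}\lambda_k\,\wp_{r_j,r_k}(x_j-x_k;2\eps).
\]
Since $(g-1)\lambda_j\lambda_k=g(g-1)m_jm_k$, we obtain the potential in
\eqref{eCS}.
\end{proof}

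\begin{proof}[Proof of $(b)$]
Take symbols at $[E_{\mu,w},\Omega]$. It suffices to treat $\mu=0$, since
otherwise $\langle E_{\mu,w},\Omega\rangle=0$. The symbols of $\cC$ and $Q_r$
vanish. For $n>0$, the symbols of $b_{r,n}$ and $b_{-r,-n}$ are
$-s_n\overline{w_{-r,n}}$ and $c_n\overline{w_{-r,n}}$. As $s_n=q^nc_n$, the
symbols satisfy
\begin{equation}\label{KMS}
b_{+,n}=-q^n\,b_{-,-n}\qquad\text{for all }n\in\Z.
\end{equation}
The three indices in each term of $W_+$ add up to zero, so the powers of $q$
cancel and the symbol of $W_+$ is minus that of $W_-$. Hence
$\cH_{3,\nu}\Omega=0$ by \eqref{symbol}. Now \eqref{vev} follows because
$\cH_{3,\nu}$ is symmetric on $\cE$, and anyons and Klein factors preserve
$\cE$.
\end{proof}

\begin{remark}\label{rem:vacuum}
Relation \eqref{KMS} is the thermal state condition of thermo field dynamics
\cite{TU}. The same cancellation enters the end of the computation in
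\cite[Appendix~C.4]{BLL}, as the identity $c_nc_ls_{n+l}=s_ns_lc_{n+l}$. The
chiral operator of \cite{L04} annihilates $\Omega$ for $q=0$ but not in
general, as noted there. We have not seen the relation
$\cH_{3,\nu}\Omega=0$ stated in \cite{BLL} or \cite{L25}.
\end{remark}

Part $(c)$ is not used in $(a)$ or $(b)$. It makes precise the assertion in
\cite{BLL} that the corrections vanish in the limit.

\begin{proof}[Proof of $(c)$]
Call a function of $(\vx,\eps)$ \emph{regular} if it and each of its
$\vx$-derivatives are bounded. Call a sequence of such functions regular if
these bounds decay exponentially along the sequence. Let $\cM$ be the algebra
of finite sums of terms
\[
G\prod_{j<k,\ r_j=r_k}(1-\tau^2z_j/z_k)^{\alpha_{jk}}
\qquad(G\text{ regular},\ \alpha_{jk}\in\R).
\]
Elements of $\cM$ stay bounded as $\eps\to0^+$ in both senses of $(c)$. This
is clear away from collisions. It holds for distributions because the product
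is a power series in $z_1/z_2,\dots,z_{N-1}/z_N$ whose coefficients grow at
most polynomially, uniformly in $\tau$.

Let $\eta=E$ be coherent. By \eqref{symbol},
\[
\langle E,\Psi\Omega\rangle=g\,\langle E,\Phi\Omega\rangle\sum_{j=1}^Nm_j\,
\cR_j[\phi_{j-1}^\dag\cdots\phi_1^\dag E,\ \phi_{j+1}\cdots\phi_N\Omega].
\]
By \eqref{translate}, $\langle E,\Phi\Omega\rangle$ is a regular function
times $\prod_{j<k}\exp(-\lambda_j\lambda_k(f_j,f_k)_{-1})$. By \eqref{f},
$(f_j,f_k)_{-1}+\delta_{r_j,r_k}\log(1-\tau^2z_j/z_k)$ is regular. Thus
$\langle E,\Phi\Omega\rangle\in\cM$.

The symbol of $\cR_j$ is a linear combination of three sums
$\sum_{n,l\geq1}d_{nl}X_nY_l$, with $X_n\in\{\beta_{-n},\sigma_n\}$ and
$Y_l\in\{\beta_l,\sigma_l\}$. The sequence $\sigma_n$ is regular and, up to
regular sequences,
\[
\beta_{-n}=-\sum_{i<j,\ r_i=r_j}\lambda_i\,(\tau z_i/z_j)^n,\qquad
\beta_l=\sum_{k>j,\ r_k=r_j}\lambda_k\,(\tau z_j/z_k)^l.
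\]
From $d_{nl}=(1-\tau^2)\sum_{h=1}^{\min(n,l)}\tau^{n-h}\tau^{l-h}$ we get
\[
\sum_{n,l\geq1}d_{nl}X_nY_l=(1-\tau^2)\sum_{h\geq1}\hat X_h\hat Y_h,\qquad
\hat X_h\coloneqq\sum_{n\geq h}\tau^{n-h}X_n.
\]
The map $X\mapsto\hat X$ preserves regularity and multiplies a geometric
sequence $\zeta^n$ by $(1-\tau\zeta)^{-1}$, which lies in $\cM$ for the ratios
above. After these factors are taken out, the sum over $h$ is regular if one
of the two sequences is regular. Otherwise it is
$\sum_{h\geq1}(\tau^2z_i/z_k)^h\in\cM$, with $i<j<k$. Therefore
$\langle E,\Psi\Omega\rangle\in(1-\tau^2)\cM$, which proves $(c)$ for
$\eta\in\cE$. The bounds are uniform for $E=E_{\mu,w}$ with $w$ bounded and of
fixed finite support, so Cauchy's formula in $w$ extends them to
$\eta\in\cD$.
\end{proof}

\section{Conclusions}\label{sec:concl}
The second quantization of the generalized eCS model is a consequence of the
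one-body equation \eqref{one}. That equation also explains the masses:
$\lambda=\nu$ and $\lambda=-1/\nu$ are the two roots of the coefficient of its
last term, the only one containing $V^\dag$. Its potential is made from the
same nonlocal operator as the ncILW equation, since \eqref{derivatives} and
\eqref{S} give
\[
V_r=\tfrac12\big(\ii r\rho_{r,x}+T\rho_{r,x}+\tilde T\rho_{-r,x}\big).
\]
The proof of \eqref{main} applies equally with $\Omega$ replaced by any
coherent state $E_{\mu,w}$. The only change is the additional external
potential $(1-g)\sum_j\lambda_j(f_j,w)_1$. We have not addressed
self-adjointness of $\cH_{3,\nu}$, nor the conjectures in \cite{BLL} on
integrability and on the fermion representation.

\appendix
\section{Special functions}\label{app}
\subsection{Regularized potentials}
Following \cite[Definition~4.3]{BLL}, we set\footnote{For $\eps>0$, the
function $\wp_{r,r}(x;\eps)$ is not even in $x$, contrary to a footnote in
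\cite{BLL}. The order $j<k$ in \eqref{eCS} therefore matters. Evenness is not
used here.}
\begin{equation}\label{wpdef}
\wp_{r,r'}(x;\eps)\coloneqq-\partial_x^2\log\theta_{r,r'}(x;\eps),
\end{equation}
where
\begin{align*}
\theta_{r,r}(x;\eps)&\coloneqq\ee^{-\ii rx/2}(1-\tau\ee^{\ii rx})
\prod_{k\geq1}(1-q^{2k}\tau\ee^{\ii x})(1-q^{2k}\tau\ee^{-\ii x}),\\
\theta_{r,-r}(x;\eps)&\coloneqq
\prod_{k\geq1}(1-q^{2k-1}\tau\ee^{\ii x})(1-q^{2k-1}\tau\ee^{-\ii x}).
\end{align*}
Expand the logarithms and use $\sum_{k\geq1}q^{2kn}=s_n^2$ and
$\sum_{k\geq1}q^{(2k-1)n}=c_ns_n$. This gives
\begin{align*}
\wp_{r,r}(x;\eps)&=-\sum_{n\geq1}n\tau^n
\big(c_n^2\ee^{\ii rnx}+s_n^2\ee^{-\ii rnx}\big),\\
\wp_{r,-r}(x;\eps)&=-\sum_{n\geq1}n\tau^nc_ns_n
\big(\ee^{\ii nx}+\ee^{-\ii nx}\big).
\end{align*}
Comparison with \eqref{f} shows that
\begin{equation}\label{wpf}
\wp_{r,r'}(x-x';2\eps)=-\big(f(r,x),f(r',x')\big)_1.
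\end{equation}

\subsection{Integral transforms}
Expanding the terms with $k\neq0$ in the definition of $\zeta_1$ as geometric
series gives the standard formula \cite[Eq.~23.8.2]{DLMF}
\[
\zeta_1(z)=\tfrac12\cot\tfrac z2+2\sum_{n\geq1}s_n^2\sin nz
\qquad(|{\rm Im}\,z|<2\delta).
\]
For real $y$, we have $\frac12\cot\frac12(y+\ii\delta)
=-\frac\ii2-\ii\sum_{n\geq1}q^n\ee^{\ii ny}$. Since
$q^nc_n^2=q^{-n}s_n^2=c_ns_n$, it follows that
$\zeta_1(y+\ii\delta)=-\frac\ii2+2\sum_{n\geq1}c_ns_n\sin ny$. Inserting these
series in \eqref{TT}, and using ${\rm p.v.}\int_{-\pi}^\pi\cot(y/2)\,
\ee^{\ii ny}\,\dd y=2\pi\ii\sgn(n)$, we obtain
\begin{equation}\label{multipliers}
T\partial_x\ee^{\ii nx}=-|n|(c_n^2+s_n^2)\,\ee^{\ii nx},\qquad
\tilde T\partial_x\ee^{\ii nx}=-2|n|c_ns_n\,\ee^{\ii nx}\qquad(n\neq0).
\end{equation}

\begin{thebibliography}{99}
\bibitem{BLL} B.~K. Berntson, E.~Langmann, and J.~Lenells, Conformal field
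theory, solitons, and elliptic Calogero--Sutherland models, arXiv:2302.11658.

\bibitem{AW} A.~G. Abanov and P.~B. Wiegmann, Quantum hydrodynamics, the
quantum Benjamin--Ono equation, and the Calogero model, Phys. Rev. Lett. 95
(2005), 076402.

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake, and J.~Shiraishi, Collective
field theory, Calogero--Sutherland model and generalized matrix models,
Phys. Lett. B 347 (1995), 49--55.

\bibitem{CL} A.~L. Carey and E.~Langmann, Loop groups, anyons and the
Calogero--Sutherland model, Commun. Math. Phys. 201 (1999), 1--34.

\bibitem{AL} F.~Atai and E.~Langmann, Deformed Calogero--Sutherland model and
fractional quantum Hall effect, J. Math. Phys. 58 (2017), 011902;
arXiv:1603.06157.

\bibitem{L04} E.~Langmann, Second quantization of the elliptic
Calogero--Sutherland model, Commun. Math. Phys. 247 (2004), 321--351;
arXiv:math-ph/0102005.

\bibitem{L25} E.~Langmann, Elliptic Calogero--Sutherland model and conformal
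field theory, arXiv:2505.24700.

\bibitem{BLL20} B.~K. Berntson, E.~Langmann, and J.~Lenells, Nonchiral
intermediate long-wave equation and interedge effects in narrow quantum Hall
systems, Phys. Rev. B 102 (2020), 155308.

\bibitem{Be} F.~A. Berezin, Wick and anti-Wick operator symbols,
Math. USSR Sb. 15 (1971), 577--606.

\bibitem{Mo} A.~Moll, Random partitions and the quantum Benjamin--Ono
hierarchy, arXiv:1508.03063.

\bibitem{BAW} E.~Bettelheim, A.~G. Abanov, and P.~Wiegmann, Quantum
hydrodynamics and nonlinear differential equations for degenerate Fermi gas,
arXiv:0804.2272.

\bibitem{TU} Y.~Takahashi and H.~Umezawa, Thermo field dynamics,
Collect. Phenom. 2 (1975), 55--80.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions,
\texttt{https://dlmf.nist.gov}.
\end{thebibliography}

\end{document}
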